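\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=30mm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ten}{\otimes}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TW}{TW}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
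\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Weights and the Kuranishi map for representations of the fundamental group of a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{Pr}, Pridham showed that weights constrain the deformations of a representation $\rho_0$ of the fundamental group of a variety $X$. Writing $\V$ for the adjoint local system, the hull has generators dual to $\HH^1(X,\V)$ and relations dual to $\HH^2(X,\V)$, and the relations can be chosen to respect weights. These are Frobenius weights in finite characteristic (\cite{Pr} Theorem 2.11), and Hodge weights over $\Cx$ (\cite{Pr} Theorems 1.5 and 1.7). The result extends the quadraticity theorem of Goldman and Millson \cite{GM}. Its proofs use simplicial deformation complexes, followed by a lift of Frobenius to the hull and an equivariant obstruction theory in the first case, and by Morgan's minimal models \cite{Mor} in the second.

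Later work also builds a structured model before looking at the hull. Over $\Cx$, this is a multiplicative mixed Hodge complex, to which one applies a theorem of Hain (Kapovich and Millson \cite{KM}, who had earlier treated finite monodromy) or $L_\infty$ methods (Lef\`evre \cite{Lef1,Lef2}). More general theories appear in \cite{Pr3} and \cite{BBT}. The $l$-adic treatments use relative Malcev completions \cite{Pr2} or, for trivial coefficients, minimal models \cite{HW}.

Here I deduce both versions from Kuranishi's classical recursion for the equations of the hull. Section \ref{kur} recalls the recursion, with proofs.

Section \ref{top} treats complex varieties. The recursion is run twice, once for the weight filtration and once for the Hodge filtration, with no compatibility between the two sets of choices. The results differ by a change of coordinates, and this is harmless because the Hodge types of $\HH^1$ lie in $\{0,1\}^2$. Minimal models, bar constructions and filtered homotopies are therefore unnecessary. That minimal models should be avoidable was predicted in \cite{Pr} Remark 1.6. The order-by-order use of obstruction classes is in the spirit of \cite{ES} and \cite{BBT}.

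Section \ref{alg} treats finite characteristic, and depends only on Section \ref{kur}. It works with continuous group cochains. The space of $1$-cocycles is finite dimensional, so the recursion can be carried out among the cochains on which Frobenius acts locally finitely. There it is equivariant by linear algebra. Grading a model by Frobenius eigenvalues is Deligne's idea (\cite{Weil2} \S 5.3; see also \cite{CH}); the simplification is that no model has to be constructed and nothing has to be lifted.

Two qualifications should be made. The degree four bound for non-proper varieties in finite characteristic (\cite{Pr} Corollary 2.13) is deduced there from a weight estimate which is false in general. I prove the bound whenever the estimate holds, and a weaker bound otherwise; see Remark \ref{legendre}. Secondly, Remark \ref{sense} specifies the sense in which the equations preserve mixed Hodge structures.

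\section{The Kuranishi Hull}\label{kur}

The construction in this section is standard; compare \cite{GM2}. Let $K$ be a field of characteristic zero. Throughout, $A$ is a local Artinian $K$-algebra with residue field $K$. A hull of a functor $\Def$ on such algebras is a complete local Noetherian $K$-algebra $S$ with a smooth map $\Hom(S,-)\to\Def$ which is bijective on $K[\epsilon]$. Any two hulls are isomorphic over $\Def$ (\cite{Sch} 2.9).

Let $C$ be a complex of one of the two kinds below, with cocycles $Z^i$, coboundaries $B^i$ and cohomology $\HH^i$. Assume that $\HH^1$ and $\HH^2$ are finite dimensional. For $x\in C^1\ten\m_A$ and $u\in C^0\ten\m_A$, define $E(x)\in C^2\ten\m_A$ and $u*x\in C^1\ten\m_A$ as follows.

\begin{enumerate}
\item[(a)] $K=\Q_l$, and $C$ is the complex of continuous cochains of a profinite group $\Pi$ acting continuously on a finite dimensional Lie algebra $\g$. Using the Campbell--Baker--Hausdorff product, put
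\[
e^{E(x)(\gamma,\delta)}=e^{x(\gamma)}e^{\gamma x(\delta)}e^{-x(\gamma\delta)},
\qquad
e^{(u*x)(\gamma)}=e^{u}e^{x(\gamma)}e^{-\gamma u}.
\]
\item[(b)] $C$ is a differential graded Lie algebra (DGLA), $E(x)=dx+\frac12[x,x]$, and $u*x$ is the gauge action of $e^u$. Here $E(u*x)=e^{\ad u}E(x)$.
\end{enumerate}

In both cases $E(x)=dx+Q(x)$, where $Q(x)=\sum_{n\ge2}Q_n(x,\dots,x)$ for multilinear maps $Q_n:(C^1)^n\to C^2$ given by universal formulae. Let $\Def_C(A)$ be the set of solutions of $E(x)=0$ modulo the action $*$. If $I\subset\m_A$ is an ideal with $\m_AI=0$, then
\begin{align}
u\in C^0\ten I\quad&\Longrightarrow\quad u*x=x-du,\label{gauge}\\
E(x)\in C^2\ten I\quad&\Longrightarrow\quad dE(x)=0.\label{bianchi}
\end{align}
The first is immediate. In case (b), the second follows from $dE(x)=-[x,E(x)]$. In case (a), put $\sigma_\gamma=e^{x(\gamma)}\gamma\in\exp(\g\ten\m_A)\rtimes\Pi$. Then $\sigma_\gamma\sigma_\delta=e^{E(x)(\gamma,\delta)}\sigma_{\gamma\delta}$, and associativity gives the cocycle identity.

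\begin{definition}
A splitting of $C$ is a choice of complements
\[
Z^i=B^i\oplus\cH^i,\qquad C^i=Z^i\oplus U^i\qquad(i=1,2).
\]
It determines maps $\iota:\HH^1\cong\cH^1$, $\pr:C^2\to\cH^2\cong\HH^2$ and $h:C^2\to B^2\cong U^1$, the last isomorphism being the inverse of $d$.

Let $P=K[[(\HH^1)^\vee]]$, with maximal ideal $\m$, and let $t\in\HH^1\ten(\HH^1)^\vee$ be the tautological element. Define power series $\xi$ and $f$, degree by degree, by
\begin{equation}\label{rec}
\xi=\iota t-hQ(\xi),\qquad f=\pr Q(\xi)\in\HH^2\ten\m^2.
\end{equation}
We also regard $f$ as a linear map $(\HH^2)^\vee\to\m^2$, and write $J$ for the ideal generated by its image.
\end{definition}

Each homogeneous term of $f$ is a finite sum of composites of $\iota$, $h$, $\pr$ and the $Q_n$. So \emph{$f$ respects any automorphism or filtration which these maps respect.}

\begin{lemma}\label{hull}
The ring $P/J$, with the solution $\xi$, is a hull of $\Def_C$. The quadratic term of $f$ is $a\mapsto\frac12a\cup a$.
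\begin{proof}
A local homomorphism $P\to A$ is an element $a\in\HH^1\ten\m_A$. For $x=\iota a+y$ with $y\in U^1\ten\m_A$, we have $hE(x)=y+hQ(x)$. Thus $hE(x)=0$ if and only if $x=\xi(a)$, and then $\pr E(x)=f(a)$. If both $hE(x)$ and $\pr E(x)$ vanish, then $E(x)\in U^2\ten\m_A$. Since $U^2$ contains no non-zero cocycle, \eqref{bianchi} shows that $E(x)\equiv0\bmod\m_A^n$ implies $E(x)\equiv0\bmod\m_A^{n+1}$, so $E(x)=0$. Hence $P/J$ pro-represents the functor
\[
\Sigma(A)=\{x\in(\cH^1\oplus U^1)\ten\m_A: E(x)=0\}.
\]

Clearly $\Sigma(K[\epsilon])=\HH^1=\Def_C(K[\epsilon])$. For smoothness, let $\m_AI=0$, and let $x$ be a solution over $A$ whose reduction is equivalent to $\bar x\in\Sigma(A/I)$. Lifting the equivalence, we may assume that $x$ reduces to $\bar x$. The $B^1$-component of $x$ is then $du$ for some $u\in C^0\ten I$. By \eqref{gauge}, $u*x$ lies in $\Sigma(A)$ and lifts $\bar x$.

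For a cocycle $x$ in case (a), $x(\gamma\delta)=x(\gamma)+\gamma x(\delta)$, so $Q_2(x,x)(\gamma,\delta)=\frac12[x(\gamma),\gamma x(\delta)]$. This gives the last statement, which is obvious in case (b).
\end{proof}
\end{lemma}

\begin{lemma}\label{sub}
Let $N\subset C$ be a subcomplex closed under the $Q_n$, with $\HH^1(N)\to\HH^1$ bijective and $\HH^2(N)\to\HH^2$ injective. Then any splitting of $N$ extends to a splitting of $C$ giving the same $f$.
\begin{proof}
Keep $\cH^1$. The subspaces $U^1,\cH^2,U^2$ of $N$ meet $Z^1,B^2,Z^2$ respectively in zero, so they can be enlarged to complements for $C$. The new $\iota,h,\pr$ extend the old ones, so \eqref{rec} takes place in $N$.
\end{proof}
\end{lemma}

\section{The Topological Fundamental Group}\label{top}

Let $X$ be a connected complex variety, $G$ a real algebraic group with Lie algebra $\g$, and $\rho_0:\pi_1(X,x)\to G(\R)$ a representation. Let $\Def_{\rho_0}(A)$ be the set of lifts of $\rho_0$ to $G(A)$, modulo conjugation by $\ker(G(A)\to G(\R))$. Assume that the image of $\ad\rho_0$ lies in a compact subgroup of $\mathrm{GL}(\g)$, so that the corresponding local system $\V$ has a flat inner product.

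Write $\sA^\bullet$ for real $\mathrm{C}^\infty$ forms. Holonomy identifies $\Def_{\rho_0}$ with the functor of the DGLA $\Gamma(X,\sA_X^\bullet\ten\V)$. A quasi-isomorphism of non-negatively graded DGLAs induces an equivalence of groupoids of solutions (\cite{GM} \S 6 and Theorem 2.4).

We use the following linear algebra (\cite{Hodge2} 1.2.11 and 2.3.5, \cite{CKS} 2.13 and 2.20). Real mixed Hodge structures form an abelian tensor category. Each object $V$ has a bigrading $V_\Cx=\bigoplus I^{p,q}$ splitting $W$ and $F$. It also has a real action of the torus $\bS=\mathrm{Res}_{\Cx/\R}\mathbb{G}_m$, which splits $W$ and induces the Hodge structures on $\gr^WV$. Both are functorial and compatible with tensor products and duals.

\subsection{Smooth varieties}\label{smooth}

Suppose first that $j:X\to\bar X$ is the complement of a simple normal crossings divisor $D$ in a smooth projective variety. Put
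\[
\sK=j_*(\sA^\bullet_X\ten\V),\qquad \Omega=\Omega^\bullet_{\bar X}(\log D)\ten\widetilde\V\subset\sK_\Cx.
\]
Here $\widetilde\V$ is Deligne's extension with residue eigenvalues in $[0,1)$. It consists of the holomorphic sections of locally bounded norm, so $\Omega$ is closed under the bracket. Let $\tau$ be the canonical filtration of $\sK$, and $F$ the filtration of $\Omega$ by degree.

Timmerscheidt \cite{Ti} proves that $(\sK,\tau)$ and $(\Omega,W,F)$ form a real cohomological mixed Hodge complex, where $W$ is the filtration by residues. We need only the following consequences (\cite{Hodge3} 8.1.9).
\begin{enumerate}
\item[(H1)] $\Omega\to\sK_\Cx$ is a quasi-isomorphism. The group $\HH^k(X,\V)$ has a mixed Hodge structure in which $W_n$ is the image of $\bH^k(\bar X,\tau_{\le n-k}\sK)$ and $F^p$ is the image of $\bH^k(\bar X,F^p\Omega)$.
\item[(H2)] The spectral sequences of the filtered complexes $R\Gamma(\bar X,(\Omega,F))$ and $R\Gamma(\bar X,(\sK,\tau))$ degenerate at $E_1$ and $E_2$ respectively.
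\end{enumerate}
By (H1) and Hodge symmetry, the types $(p,q)$ of $\HH^k$ satisfy $0\le p,q\le k$ and $p+q\ge k$.

For a bounded complex $\sF$ of sheaves of real vector spaces on $\bar X$, put $T\sF=\Gamma(\bar X,\sA^\bullet_{\bar X}\ten_\R\sF)$. Since $\sA^\bullet_{\bar X}\ten_\R\sF$ is a fine resolution of $\sF$, the functor $T$ is exact and computes hypercohomology. It also preserves DGLAs. Thus $L=T\sK$ is a DGLA containing $\Gamma(X,\sA^\bullet_X\ten\V)$ quasi-isomorphically, so $\Def_L=\Def_{\rho_0}$. Likewise $N=T\Omega$ is a quasi-isomorphic subalgebra of $L_\Cx$. They have multiplicative filtrations $M_mL=T\tau_{\le m}\sK$ and $F^pN=TF^p\Omega$.

\begin{lemma}\label{two}
There is a splitting of $L$ whose series $f$ preserves $W$, and a splitting of $L_\Cx$ whose series $f'$ preserves $F$.
\begin{proof}
Put $W_nL^k=\{x\in M_{n-k}L^k:dx\in M_{n-k-1}L^{k+1}\}$. This filtration is multiplicative and induces $W$ on cohomology. By \cite{Hodge2} 1.3.2 and 1.3.4, (H2) says that $d$ is strict on $(L,W)$ and on $(N,F)$.

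A subspace of a finitely filtered vector space has a complement for which both projections preserve the filtration: choose it step by step, starting from the smallest. For such complements $\iota$ and $\pr$ preserve the filtration, and so does $h$, by strictness. Apply this to $(L,W)$ and, with Lemma \ref{sub}, to $(N,F)$.
\end{proof}
\end{lemma}

Let $\xi,J$ belong to the first splitting and $\xi',J'$ to the second. We use the same letters for real ideals and their complexifications.

\begin{lemma}\label{compare}
There is an automorphism $\theta$ of $P_\Cx$, trivial on $\m/\m^2$, with $\theta f'\equiv f\bmod\m J$.
\begin{proof}
By uniqueness of hulls, some isomorphism $P_\Cx/J'\to P_\Cx/J$ takes the class of $\xi'$ to that of $\xi$. Lift it to $\theta:P_\Cx\to P_\Cx$. Both classes equal $t$ modulo $\m^2$, so $\theta$ is trivial on $\m/\m^2$, hence invertible.

Work over $A=P_\Cx/(\m J+\m^n)$, and let $I$ be the image of $J$, so that $\m_AI=0$. Then $E(\xi)$ and $E(\theta\xi')$ lie in $L^2\ten I$. By \eqref{bianchi} they are cocycles, and their classes are $f$ and $\theta f'$. Lifting an equivalence from $A/I$ gives $u*\theta\xi'=\xi+y$ with $y\in L^1\ten I$, whence
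\[
E(\theta\xi')=e^{\ad u}E(\theta\xi')=E(\xi+y)=E(\xi)+dy.
\]
So $\theta f'\equiv f\bmod\m J+\m^n$ for all $n$, and ideals of $P_\Cx$ are closed.
\end{proof}
\end{lemma}

A mixed Hodge structure on a complete local algebra $S$ will mean compatible mixed Hodge structures on the $S/\m_S^n$ for which the unit and multiplication are morphisms.

\begin{theorem}\label{hodge}
The hull $S$ of $\Def_{\rho_0}$ has a real mixed Hodge structure with $\m_S/\m_S^2\cong\HH^1(X,\V)^\vee$. There is an $\bS$-equivariant presentation
\[
S\cong\R[[\HH^1(X,\V)^\vee]]/(f^\natural(\HH^2(X,\V)^\vee)),
\]
where $f^\natural:\HH^2(X,\V)^\vee\to\m^2$ is $\bS$-equivariant, with quadratic term dual to $a\mapsto\frac12a\cup a$.
\begin{proof}
Put $H=\HH^1(X,\V)^\vee$. Give $P=\prod_n\Sym^nH$ the filtration $W$ induced from $H$. Define $F$ on $P_\Cx$ to be the image under $\theta$ of the Hodge filtration induced from $H$. Both filtrations are multiplicative, have closed steps, and induce the usual filtrations on $\m^n/\m^{n+1}=\Sym^nH$. By construction, $f$ preserves $W$ and $\theta f'$ preserves $F$.

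\emph{Step 1: these filtrations define a mixed Hodge structure on $P$.} Choose a basis $e_i\in I^{-p_i,-q_i}$ of $H_\Cx$, and recall that $p_i,q_i\in\{0,1\}$. A monomial of type $(-a,-b)$ in $\Sym^nH_\Cx$ lies in $F^{-p}$ if $a\le p$, and in $W_{-p-1}$ if $a>p$. By successive approximation,
\[
\m^2=(\m^2\cap W_{-p-1})+(\m^2\cap F^{-p})\qquad\text{for all }p.
\]
Decompose $\theta e_i-e_i=v_i+w_i$ in this way, with $p=p_i$. Since $q_i\le1$,
\[
z_i:=e_i+v_i=\theta e_i-w_i\in W_{-p_i-q_i}\cap F^{-p_i}.
\]
The monomials in the $z_i$ thus lift bases adapted to $W$ and $F$ on each $\Sym^nH_\Cx$, and lie in the same steps of both filtrations. So they split both filtrations on $P_\Cx/\m^n$. It follows that
\[
0\to\gr^W_k\Sym^nH\to\gr^W_k(P/\m^{n+1})\to\gr^W_k(P/\m^n)\to0
\]
is exact, and that its complexification stays exact on each $F^p$, hence on each $\bar F^p$. By induction and the five lemma, the complexified middle term is $F^p\oplus\bar F^{k+1-p}$ for all $p$.

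\emph{Step 2: the image $J_n$ of $J$ in $P/\m^n$ is a mixed Hodge substructure.} We have $J_2=0$. Suppose that $J_n$ is a substructure. Then so is $(\m J+\m^{n+1})/\m^{n+1}$, being the image of $(\m/\m^{n+1})\ten J_n$ under multiplication. The map
\begin{equation}\label{obs}
f:\HH^2(X,\V)^\vee\to P/(\m J+\m^{n+1})
\end{equation}
is real and preserves $W$. It equals $\theta f'$ by Lemma \ref{compare}, so it preserves $F$. It is therefore a morphism, and $J_{n+1}$, the preimage of its image, is a substructure. This gives the mixed Hodge structure on $S=P/J$, which is a hull by Lemma \ref{hull}.

\emph{Step 3: the presentation.} The torus $\bS$ now acts on the algebra $P$, preserving $J$. Let $t^\natural$ and $f^\natural$ be the $\bS$-invariant components of $t\in\HH^1\ten\m$ and $f\in\HH^2\ten J$, computed modulo each power of $\m$. Then $t^\natural\equiv t\bmod\m^2$. Also $f^\natural\equiv f\bmod\m J$, because \eqref{obs} is a morphism. So $t^\natural$ defines an equivariant isomorphism $\R[[H]]\cong P$, and the image of $f^\natural$ generates $J$ by Nakayama's lemma. The quadratic term is unchanged, since $\m J\subset\m^3$.
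\end{proof}
\end{theorem}

\begin{corollary}
For any smooth $X$, the hull $S$ has a mixed Hodge structure with $\m_S/\m_S^2$ of weights $-1$ and $-2$, and can be defined by polynomials of degree at most four. If $X$ is also proper, it is defined by $a\cup a=0$.
\begin{proof}
By Chow's lemma and resolution of singularities, there is a proper birational map $X'\to X$ with $X'$ of the form considered above. As $X$ is smooth, it is an isomorphism on $\pi_1$, so we may take $X=X'$. The variables have weights $-1$ and $-2$, so a monomial of degree $n$ has weight at most $-n$. But $f^\natural$ preserves the weight grading, and $\HH^2(X,\V)^\vee$ has weights at least $-4$. If $D$ is empty, the variables have weight $-1$ and the relations weight $-2$.
\end{proof}
\end{corollary}

\begin{remark}\label{sense}
The map $f^\natural$ is real, and preserves the Hodge decompositions given by $\bS$. Using the bigrading $I^{p,q}$ in Step 3 gives instead a presentation of $S_\Cx$ whose map of relations preserves $W$ and $F$. This is how I read the compatibility in \cite{Pr} Theorem 1.7, where the complements are also taken from a bigrading of the complexification. The induced map $\HH^2(X,\V)^\vee\to J/\m J$ is a morphism of real mixed Hodge structures, but I do not assert that it lifts to one before splitting.
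\end{remark}

\subsection{Singular varieties}

\begin{theorem}
Theorem \ref{hodge} holds for every connected complex variety $X$.
\begin{proof}
It suffices to construct $(L,M)$ and $(N,F)$ with the properties used above.

Take a proper hypercovering $Y_\bullet\to X$, with a simplicial compactification in which each component of each $Y_n\subset\bar Y_n$ is as in Section \ref{smooth} (\cite{Hodge3} 6.2.8). Pull-back clearly preserves $\sK,\tau,\Omega$ and $F$. It also preserves the residue filtration. Indeed, $\widetilde\V$ has local orthogonal frames of sections $e$ with $|e|=\prod|z_i|^{\alpha_i}$, $0\le\alpha_i<1$, where $D=\{\prod z_i=0\}$. The filtration counts only those poles $dz_i/z_i$ of $\omega\ten e$ for which $\alpha_i=0$. If $\alpha_i>0$, the norm of the pull-back of $e$ tends to zero along each component over $z_i=0$, so a pole along that component is either cancelled or again not counted.

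We therefore have a cosimplicial mixed Hodge complex, and cosimplicial DGLAs $L_\bullet$ and $N_\bullet$. By \cite{Hodge3} 8.1.15 and 8.1.9, their total complexes, filtered by $\bigoplus_aM_{m+a}L_a$ and $\bigoplus_aF^pN_a$, satisfy the analogues of (H1) and (H2). This defines the mixed Hodge structure on $\HH^*(Y_\bullet,\V)=\HH^*(X,\V)$. In total degree one, $F^0$ is everything and $F^2=0$, so the types of $\HH^1$ still lie in $\{0,1\}^2$.

To retain the bracket, use the Thom--Whitney construction (\cite{NA} \S\S 2--3). For a cosimplicial vector space $V_\bullet$, let $\TW^a(V_\bullet)$ consist of the families of $V_n$-valued polynomial $a$-forms on $\Delta^n$ compatible with the face maps. Each $\TW^a$ is exact, and integration is a natural quasi-isomorphism from $\TW^\bullet(V_\bullet)$ to $V_0\to V_1\to\cdots$. The DGLAs $L=\TW(L_\bullet)$ and $N=\TW(N_\bullet)\subset L_\Cx$ have multiplicative filtrations
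\[
M_mL=\bigoplus_a\TW^a(M_{m+a}L_\bullet),\qquad F^pN=\TW(F^pN_\bullet),
\]
finite in each degree. Integration preserves these. For $F$ it is an isomorphism on $E_1$. For $M$ it is an isomorphism on $E_2$, since the complex $E_1(L)$ is $\TW(E_1(L_\bullet))$. So (H1) and (H2) pass to $L$ and $N$.

Finally, Hinich's theorem (\cite{Hi}; see \cite{BM} Theorem 2.6 for this form) identifies the groupoid of solutions in $\TW(L_\bullet)$, for non-negatively graded $L_n$, with the groupoid of descent data for solutions in the $L_n$. These are descent data on $Y_\bullet$ for torsors under $\exp(\V\ten\m_A)$. Torsors descend along proper hypercoverings (see \cite{Pr3} \S 10), so $\Def_L=\Def_{\rho_0}$.
\end{proof}
\end{theorem}

\section{The Algebraic Fundamental Group}\label{alg}

Let $X_k$ be a variety over $k=\mathbb{F}_q$ such that $X=X_k\ten_k\bar k$ is connected, and let $l\nmid q$ be a prime. Put $\Pi=\pi_1(X,\bar x)$, a normal subgroup of the Weil group $W(X_k,\bar x)$. Let $G$ be a group variety over $\Q_l$ with Lie algebra $\g$, and $\rho_0:\Pi\to G(\Q_l)$ a continuous representation. Write $\V$ for the lisse sheaf given by $\ad\rho_0$. Let $\Def_{\rho_0}(A)$ be the set of continuous lifts of $\rho_0$ to $G(A)$, modulo conjugation by $\ker(G(A)\to G(\Q_l))$.

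\subsection{Continuous cochains}

Let $C$ be the complex of continuous cochains of $\Pi$ with values in $\g$. In characteristic zero, the kernel of $G(A)\to G(\Q_l)$ is $\exp(\g\ten\m_A)$ (\cite{Se} LG 5). So a continuous map lifting $\rho_0$ has the form $\gamma\mapsto e^{x(\gamma)}\rho_0(\gamma)$ for a unique $x\in C^1\ten\m_A$. It is a homomorphism exactly when $E(x)=0$, and conjugation by $e^u$ replaces $x$ by $u*x$. Hence $\Def_{\rho_0}=\Def_C$.

\begin{lemma}\label{coho}
The natural map $\HH^i(C)\to\HH^i(X,\V)$ is bijective for $i=1$ and injective for $i=2$. These spaces are finite dimensional.
\begin{proof}
Choose a $\Pi$-stable lattice $\Lambda\subset\g$. The universal pro-\'etale cover of $X$ has no $\HH^1$ with finite constant coefficients. By the Hochschild--Serre spectral sequence, $\HH^i(\Pi,\Lambda/l^n)\to\HH^i(X,\Lambda/l^n)$ is therefore bijective for $i\le1$ and injective for $i=2$. The targets are finite, and $\HH^i(X,\V)$ is finite dimensional (\cite{SGA}, Th.\ finitude). Finiteness gives $\HH^i(\Pi,\Lambda)=\varprojlim\HH^i(\Pi,\Lambda/l^n)$ for $i\le2$, and compactness of $\Pi$ gives $\HH^i(C)=\HH^i(\Pi,\Lambda)\ten\Q_l$ (\cite{Ta} \S 2). Now pass to the limit and invert $l$.
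\end{proof}
\end{lemma}

\subsection{Frobenius and the hull}

\begin{theorem}\label{frob}
Suppose that $\ad\rho_0$ extends to a representation $W(X_k,\bar x)\to\Aut(\g)$ by Lie algebra automorphisms. Then $\Def_{\rho_0}$ has a hull
\[
\Q_l[[\HH^1(X,\V)^\vee]]/(f(\HH^2(X,\V)^\vee)),
\]
where $f:\HH^2(X,\V)^\vee\to\m^2$ commutes with the semisimple part of Frobenius, and has quadratic term dual to $a\mapsto\frac12a\cup a$. In particular, $f$ preserves the generalised eigenspaces of Frobenius over $\bar\Q_l$, and the weight decompositions when the extension is mixed.
\begin{proof}
Let $\phi\in W(X_k,\bar x)$ lift geometric Frobenius. It acts on $C$ by
\[
(\phi c)(\gamma_1,\dots,\gamma_n)=\phi\cdot c(\phi^{-1}\gamma_1\phi,\dots,\phi^{-1}\gamma_n\phi),
\]
commuting with $d$ and the $Q_n$. The maps of Lemma \ref{coho} are natural, so they carry this action to Frobenius. They also respect cup products.

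Let $N^i$ be the sum of the finite dimensional $\phi$-stable subspaces of $C^i$. Then $N$ is a subcomplex closed under the $Q_n$. Since $C^0=\g$ and $\HH^1(C)$ are finite dimensional, so is $Z^1$. The preimage under $d$ of a finite dimensional stable subspace of $C^2$ is therefore finite dimensional and stable. Thus
\[
N^0=C^0,\qquad N^1=d^{-1}(N^2),
\]
so $\HH^1(N)=\HH^1(C)$, and $\HH^2(N)$ injects into $\HH^2(C)$.

As $\phi$ is locally finite on $N$, it has a semisimple part $s$ there, defined over $\Q_l$. Jordan decomposition is compatible with equivariant maps and tensor products. So $s$ commutes with $d$ and the $Q_n$, and is compatible with the semisimple part of Frobenius on $\HH^*(X,\V)$. Each $N^i$ is a semisimple $\Q_l[s]$-module, so $N$ has a splitting by $s$-stable subspaces. The resulting series $f$ commutes with $s$, and presents the hull by Lemmas \ref{sub} and \ref{hull}. Composing it with the surjection $\HH^2(X,\V)^\vee\to\HH^2(C)^\vee$ does not change its image.
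\end{proof}
\end{theorem}

For the rest of the section, assume that $X$ is smooth and that the extension of $\ad\rho_0$ is pure of weight $0$.

\begin{corollary}\label{bound}
The hull is defined by polynomials of degree at most the largest weight of $\HH^2(X,\V)$. If $X$ is proper, it is defined by $a\cup a=0$.
\begin{proof}
By \cite{Weil2} 3.3.5 and 3.3.6, $\HH^i(X,\V)$ is mixed of weights $\ge i$, and is pure of weight $i$ if $X$ is proper. So a monomial of degree $n$ has weight at most $-n$, with equality in the proper case. Now use the fact that $f$ preserves weights.
\end{proof}
\end{corollary}

Say that $\V$ has finite monodromy at infinity if, after a finite extension of $k$, there is an alteration $X'_k\to X_k$ with the following properties. The variety $X'_k$ is the complement of a simple normal crossings divisor $D$ in a smooth proper variety $\bar X'_k$, and the pull-back of $\V$ extends to a lisse sheaf $\bar\V$ on $\bar X'$. By \cite{dJ} Theorem 4.1, this holds for instance when $\ad\rho_0$ has finite image.

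\begin{corollary}
If $\HH^2(X,\V)$ has weights at most $4$, the hull is defined by polynomials of degree at most four. This applies whenever $\V$ has finite monodromy at infinity.
\begin{proof}
The first statement follows from Corollary \ref{bound}. For the second, the trace map shows that $\HH^2(X,\V)$ injects into $\HH^2(X',\V)$. The sheaf $\bar\V$ is pure of weight $0$ (\cite{Weil2} 1.8.10). Let $D^{(b)}$ be the disjoint union of the $b$-fold intersections of components of $D$. The Leray spectral sequence of $X'\subset\bar X'$ has terms $\HH^a(D^{(b)},\bar\V)(-b)$, of weight $a+2b$. This is at most $4$ when $a+b=2$.
\end{proof}
\end{corollary}

\begin{remark}\label{legendre}
\cite{Pr} Corollary 2.13 states the degree four bound with no condition at infinity, on the ground that $\HH^1$ and $\HH^2$ always have weights at most $2$ and $4$. That estimate can fail. Let $q$ be odd, let $g$ be the Legendre family of elliptic curves over $Y=\mathbb{P}^1-\{0,1,\infty\}$, and take $G=\mathrm{PGL}_2$. Then $\V=(\Sym^2R^1g_*\Q_l)(1)$ is pure of weight $0$. The family has multiplicative reduction at $0$, so the inertia coinvariants of $\V$ there have weight $2$. For $j:Y\to\mathbb{P}^1$, the stalk $(R^1j_*\V)_0$ therefore has weight $4$. It is a quotient of $\HH^1(Y,\V)$, because $\HH^2(\mathbb{P}^1,j_*\V)=0$. Consequently $\HH^2(Y\times\mathbb{G}_m,\V)$ contains weight $6$.

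This example refutes the estimate, not the degree bound itself. Without a condition at infinity I prove only Corollary \ref{bound}. Theorem \ref{frob} is unaffected.
\end{remark}

\end{document}
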